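\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bz}{\bar z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\allowdisplaybreaks

\title{\bf Two-loop thermal one-point functions\\ and single-valued double polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that the relation between thermal one-point functions and single-valued polylogarithms, known for free and large-$N$ theories, holds at two loops in interacting gauge theories. In every odd dimension $d\ge5$, and for arbitrary mass and imaginary chemical potential, the free energy, mass condensate and charge density of scalar and spinor gauge theory are obtained in closed form. The first two contain a single-valued polylogarithm of depth two, while the correction to the charge is a product of conformal ladder functions. The results follow from an identity for the massive thermal sunset graph that is valid in any dimension. For three nonzero masses and odd $d\ge3$, this graph is a single-valued polylogarithm exactly when $d\ge5$ and one mass is the sum of the other two.
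\end{abstract}

\section{Introduction}

On $S^1_\beta\times\mathbb{R}^{d-1}$ local operators acquire expectation values. These fix the equation of state and, through the OPE, the short-distance behaviour of thermal correlators \cite{Iliesiu,PS}. They are rarely known in closed form when temperature, mass and chemical potential are all present.

Free fields in odd dimensions are an exception. Petkou \cite{Petkou} found that the free energy of a massive complex scalar, and the one-point functions of $|\phi|^2$ and of the $U(1)$ charge, are single-valued polylogarithms \cite{Brown,Schnetz} of $z=e^{-\beta m-i\beta\mu}$. The charge reproduces the conformal ladder integrals of \cite{UD}. This was extended to higher-spin operators and to ladders in all even dimensions \cite{KLPV1,KLPV2}, see \cite{Review} for a review. There are related results for large-$N$ vector models and higher-derivative theories \cite{DK,LP,Filothodoros}. In these correspondences the theory is Gaussian, at least at leading order in $1/N$, and the polylogarithms have depth one.

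The first graph that is not a product of one-loop graphs is the two-loop sunset. With massless lines it factorizes \cite{DNS,Sirena}, because zero-temperature sunsets with ``collinear'' masses do \cite{DS}. Factorization was not expected to extend to massive thermal propagators \cite{OSV}, and the massive sunset is usually treated by expansions or integral representations \cite{EL,ER}. The same graph enters the two-loop Wilson-line potential of five-dimensional QED \cite{HMTY}.

In this note I show that every Fourier coefficient of the massive sunset reduces to one-loop functions, in any $d$, when one mass is the sum of the other two. Gauge interactions meet this threshold condition automatically. For odd $d\ge5$ the Fourier series can be summed, and the sum is a single-valued polylogarithm of depth two and weight $2d-6$. This gives the two-loop one-point functions (\ref{Oav}), (\ref{Qav}) and (\ref{main}), whose zeroth-order terms are the results of \cite{Petkou}. Cubic interactions of massive fields lead to single-valued polylogarithms of two variables, given in (\ref{twovar}). I also show that for three massive lines neither the threshold condition nor $d\ge5$ can be dropped.

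\section{Two-loop one-point functions from the grand canonical ensemble}

I set $\beta=1$, write $f(z)$ for $f(z,\bz)$, and use dimensional regularization with
\[
d=2L+1,\qquad q=d-3=2L-2 .
\]
Until Section 4, $L$ need not be an integer. All one-loop quantities are built from
\begin{equation}\label{lam}
\lambda_L(n,m)=\frac{1}{\sqrt{4\pi}}\int_0^\infty\frac{d\alpha}{\alpha^{L+3/2}}\,e^{-\alpha m^2-n^2/4\alpha}=|m|^{2L+1}\kappa_L(nm),
\end{equation}
where $\kappa_L(\xi)=\lambda_L(\xi,1)$. At $n=0$ analytic continuation gives $\kappa_L(0)=v_L\equiv\Gamma(-L-\frac12)/\sqrt{4\pi}$. Differentiation and one integration by parts yield
\begin{equation}\label{rules}
\partial_m\lambda_L=-2m\lambda_{L-1},\qquad \partial_n\lambda_L=-\frac n2\lambda_{L+1},\qquad(\partial_m^2-n^2)\lambda_L=-4L\lambda_{L-1}.
\end{equation}
The propagator on $\mathbb{R}^d$ is $G_m(x)=(4\pi)^{-L}\lambda_{L-1}(|x|,m)$. With $z=e^{-m-i\mu}$ and $\hat{\bf L}=z\partial_z-\bz\partial_{\bz}=i\partial_\mu$, define
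\begin{equation}
\Lambda_L(z)=\sum_{n\in\mathbb{Z}}e^{in\mu}\lambda_L(n,m),\qquad Q_L(z)=\hat{\bf L}\Lambda_L(z).
\end{equation}
The free complex scalar has $\ln Z$ per unit volume equal to $(4\pi)^{-L}\Lambda_L$, and $\langle|\phi|^2\rangle=(4\pi)^{-L}\Lambda_{L-1}$. For integer $L\ge0$ and $\xi>0$,
\begin{equation}\label{bessel}
\kappa_L(\xi)=e^{-\xi}\sum_{k=0}^L\frac{(2L-k)!\,2^k}{(L-k)!\,k!}\,\frac{1}{\xi^{2L+1-k}} .
\end{equation}
In this case $\Lambda_L$ and $Q_L$ are single-valued polylogarithms of weights $2L+1$ and $2L$ (with $L\ge1$ for $Q_L$). They correspond to the $L$-loop ladder integrals in two and four dimensions \cite{Petkou,KLPV2}. My $\Lambda_L$ is the function $\ln\mathcal{Z}_L$ of \cite{KLPV2}.

The thermal propagator is $\mathcal{G}_{m,\mu}(x)=\sum_n e^{in\mu}G_m(x+n\hat\tau)$. For $\mu_1+\mu_2+\mu_3=0$ I normalize the sunset as
\begin{equation}\label{sunset}
S=(4\pi)^{2L}\int_{S^1\times\mathbb{R}^{d-1}}d^dx\prod_{a=1}^3\mathcal{G}_{m_a,\mu_a}(x).
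\end{equation}
For three complex scalars with interaction $h(\phi_1\phi_2\phi_3+{\rm c.c.})$, the entire two-loop term in $\ln Z$ per unit volume is $h^2(4\pi)^{-2L}S$. I denote by $S(z)$ the special case of two lines with mass $m>0$ and chemical potentials $\pm\mu$, and one massless neutral line.

Now couple the model of \cite{Petkou} to a dynamical gauge field,
\begin{equation}
\mathcal{L}=\tfrac14F_{\nu\rho}^2+|(\partial_\nu-i\mu\delta_{\nu\tau}-igA_\nu)\phi|^2+m^2|\phi|^2 .
\end{equation}
The constant mode of $A_\tau$ is absorbed in $\mu$ and is not integrated over, so only one-particle irreducible graphs contribute. Put $E=p^2+m^2$ and $E'=p'^2+m^2$. In Feynman gauge the seagull graph is $-dg^2$ times a massive and a massless tadpole. The exchange graph is $g^2/2$ times the sum-integral of
\[
\frac{(p+p')^2}{EE'(p-p')^2}=\frac{2E+2E'-(p-p')^2-4m^2}{EE'(p-p')^2}.
\]
Up to a $z$-independent constant, $\ln Z$ per unit volume to order $g^2$ is therefore
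\begin{equation}\label{W}
\cW=\frac{1}{(4\pi)^L}\left\{\Lambda_L-\hat g^2\left[(d-2)\Lambda_{L-1}(1)\Lambda_{L-1}+\frac\chi2\Lambda_{L-1}^2+2m^2S\right]\right\},\qquad \hat g^2=\frac{g^2}{(4\pi)^L},
\end{equation}
with $\chi=1$ and all unspecified arguments equal to $z$. The one-point functions of $\cO=|\phi|^2$ and of the charge are $\langle\cO\rangle=-\partial\cW/\partial m^2$ and $\langle\cQ\rangle=\hat{\bf L}\cW$.

For a Dirac field with $N$ components there is no seagull graph, and the numerator of the exchange graph is
\[
N\left[(d-2)\,p\cdot p'+dm^2\right]=\frac N2\left[(d-2)\big(E+E'-(p-p')^2\big)+4m^2\right].
\]
Hence (\ref{W}) and its consequences apply with $z\to-z$, $\chi=2-d$, an overall factor $-N/2$, and $\cO=\bar\psi\psi/2m$. For matter in an irreducible representation $R$ of a simple gauge group, with $\mu$ coupled to the global $U(1)$, one replaces $g^2$ by $g^2C_2(R)$ and multiplies by $\dim R$. In every case it remains to calculate $S$.

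\section{Two-loop one-point functions from the winding expansion}

One of the three image sums in (\ref{sunset}) unfolds the thermal circle. The Gaussian integral over $x$ then gives
\begin{equation}\label{J}
S=\sum_{n\in\mathbb{Z}^3/\mathbb{Z}(1,1,1)}e^{in\cdot\mu}J(n),\qquad J(n)=\frac1{4\pi}\int_{\mathbb{R}_+^3}d^3\alpha\,f,\qquad f=U^{-d/2}e^{-A-B/4U},
\end{equation}
where
\[
U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1,\qquad A=\sum_a\alpha_am_a^2,\qquad B=\sum_a\alpha_aN_a^2 .
\]
Here $n_{ab}=n_a-n_b$ and $(N_1,N_2,N_3)=(n_{23},n_{31},n_{12})$. Only the squares of the masses appear, so I give the masses signs and write the threshold condition as
\begin{equation}\label{thr}
m_1+m_2+m_3=0 .
\end{equation}

Assume first that all $m_a\neq0$ and that the $n_a$ are distinct real numbers. Consider the linear vector field $X$ on $\alpha$-space with
\[
X_3=m_1N_1\alpha_1-m_2N_2\alpha_2+(m_2-m_1)N_3\alpha_3
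\]
and cyclic permutations. The quantity $\omega=m_1N_2-m_2N_1=-n\cdot m$ is cyclically invariant. Using $\sum m_a=\sum N_a=0$ and comparing coefficients, one finds
\begin{equation}\label{X}
X\cdot\nabla A=0,\qquad X\cdot\nabla B=2\omega B,\qquad X\cdot\nabla U=2\omega U,\qquad\nabla\cdot X=3\omega .
\end{equation}
For example, the coefficient of $\alpha_1$ in $X\cdot\nabla A$ is $m_1N_1(m_3-m_2)(m_1+m_2+m_3)$. By (\ref{X}) the exponent of $f$ is invariant along $X$, and
\[
\nabla\cdot(Xf)=(3-d)\,\omega f .
\]

Integrate this over the octant. The function $f$ decays exponentially at infinity. It vanishes faster than any power on the edges, because $B/U\ge\min_cN_c^2/(\alpha_a+\alpha_b)$ for $a\ne b$. Only the three faces contribute. On the face $\alpha_3=0$ we have $U=\alpha_1\alpha_2$, so $f$ is a product of two integrands of the type (\ref{lam}), while $X_3=m_1n_{23}\alpha_1+m_2n_{13}\alpha_2$. Thus
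\begin{equation}\label{master}
-q\,(n\cdot m)\,J(n)=\sum_{(a,b,c)}m_a\,\lambda_{L-2}(n_{ac},m_a)\;n_{bc}\,\lambda_{L-1}(n_{bc},m_b),
\end{equation}
where the sum runs over the six permutations of $(1,2,3)$. Since $n\cdot m=m_an_{ac}+m_bn_{bc}$, this is equivalent to
\begin{align}
J(n)&=-\frac1q\sum_{a<b}\sgn(m_am_b)\,|m_am_b|^q\,K(m_an_{ac},m_bn_{bc}),\label{JK}\\
K(\xi,\eta)&=\frac{\eta\,\kappa_{L-2}(\xi)\kappa_{L-1}(\eta)+\xi\,\kappa_{L-1}(\xi)\kappa_{L-2}(\eta)}{\xi+\eta}.\label{K}
\end{align}
The singularity of $K$ at $\eta=-\xi\neq0$ is removable, because $\kappa_L$ is even.

For ${\rm Re}\,d<2$ both $J(n)$ and the functions $\kappa$ in (\ref{K}) are continuous in the $n_a$. We may therefore let windings coincide there and then continue in $d$. So (\ref{JK}) holds for all $n$ in dimensional regularization, with
\begin{equation}\label{K0}
K(\xi,0)=K(0,\xi)=v_{L-2}\,\kappa_{L-1}(\xi),
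\end{equation}
including $\xi=0$. At $n=0$ it is the known factorization of the vacuum sunset with collinear masses \cite{DS}. Each of the three terms of (\ref{JK}) decays exponentially in its two winding numbers and can be summed separately:
\begin{equation}\label{SK}
S=-\frac1q\sum_{a<b}\sgn(m_am_b)\,|m_am_b|^q\sum_{k,l\in\mathbb{Z}}e^{i(k\mu_a+l\mu_b)}K(km_a,lm_b).
\end{equation}

The gauge theory sunset is infrared finite for $d>3$. I obtain it as the limit $\epsilon\to0$ of (\ref{SK}) with masses $(m,\epsilon,-m-\epsilon)$ and chemical potentials $(\mu,0,-\mu)$. The two pairs that contain the light line combine into
\[
\frac{\epsilon^q}{q}\sum_{k,l}e^{ik\mu}\left[(m+\epsilon)^qK\big(k(m+\epsilon),l\epsilon\big)-m^qK(km,l\epsilon)\right].
\]
For $|\xi|\ge m$ and $\eta\neq0$, both $K$ and $\partial_\xi K$ are $O(|\eta|^{-q}e^{-(|\xi|+|\eta|)/2})$. The terms with $k\ne0$ are thus bounded by a constant times $\epsilon^{q+1}+\epsilon\sum_{l\ge1}l^{-q}e^{-l\epsilon/2}$, which tends to zero for $q>0$. By (\ref{K0}), the terms with $k=0$ sum to $v_{L-2}\Lambda_{L-1}(e^{-\epsilon})[(m+\epsilon)^q-m^q]/(q\epsilon)$. Therefore
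\begin{equation}\label{Sz}
S(z)=v_{L-2}\Lambda_{L-1}(1)\,m^{q-1}+\frac1q\sum_{k,l\in\mathbb{Z}}e^{i(k+l)\mu}F_{kl},\qquad F_{kl}=m^{2q}K(km,lm).
\end{equation}

This function obeys two first-order equations. Put $y_k=\lambda_{L-1}(k,m)$ and let a prime denote $\partial_m$. By (\ref{rules}),
\[
F_{kl}=-\frac{l\,y_k'y_l+k\,y_ky_l'}{2m(k+l)},\qquad (m^{-q}y_k')'=k^2m^{-q}y_k .
\]
It follows that $(m^{1-q}F_{kl})'=-\frac12m^{-q}(y_k'y_l'+kl\,y_ky_l)$. This extends to $l=-k\ne0$ by continuity, and it holds for $k=l=0$ because $(q+1)v_{L-1}=-2v_{L-2}$. Summing over $k$ and $l$ gives
\begin{equation}\label{pde}
\hat{\bf L}S=\frac{2}{d-3}\Lambda_{L-2}Q_{L-1},\qquad\big(m\partial_m-(d-4)\big)S=-\frac{Q_{L-1}^2+4m^2\Lambda_{L-2}^2}{2(d-3)} .
\end{equation}
These are the imaginary and real parts of the single equation
\begin{equation}\label{KZ}
\left(\ln|z|\,z\partial_z-\frac{d-4}{2}\right)S=-\frac{(z\partial_z\Lambda_{L-1})^2}{d-3},
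\end{equation}
a two-loop counterpart of the Knizhnik--Zamolodchikov equations in \cite{Petkou}.

Differentiating (\ref{W}) and using (\ref{pde}), we obtain the one-point functions to order $g^2$:
\begin{align}
(4\pi)^L\langle\cO\rangle&=\Lambda_{L-1}+\hat g^2\bigg[(d-2)\big(S-\Lambda_{L-1}(1)\Lambda_{L-2}\big)\nonumber\\
&\hspace{7em}-\chi\Lambda_{L-1}\Lambda_{L-2}-\frac{Q_{L-1}^2+4m^2\Lambda_{L-2}^2}{2(d-3)}\bigg],\label{Oav}\\
(4\pi)^L\langle\cQ\rangle&=Q_L-\hat g^2\,Q_{L-1}\left[(d-2)\Lambda_{L-1}(1)+\chi\Lambda_{L-1}+\frac{4m^2}{d-3}\Lambda_{L-2}\right].\label{Qav}
\end{align}
They hold for all $d>3$ as identities between meromorphic functions of $d$. They are finite at odd $d$.

Since $\partial Q_L/\partial m^2=-Q_{L-1}$, the two-loop charge is the free charge with $m^2$ shifted by $\hat g^2$ times the bracket in (\ref{Qav}). This allows two checks. For the scalar at zero temperature the shift is $-\frac{d-1}{d-3}g^2G_m(0)$, the one-loop correction to the pole mass. For $m=\mu=0$ and $d=4$ it is $g^2T^2/4$ for both scalars and fermions, the familiar asymptotic thermal mass.

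The first equation in (\ref{pde}) has a nonrelativistic precedent. The $\mu$-derivative of the exchange term of the electron gas is the square of a Fermi integral \cite{HT}. The relativistic exchange integral was studied in \cite{KLV}, and I claim no priority for that equation at $d=4$.

\section{Two-loop one-point functions as single-valued polylogarithms}

In this section $L\ge2$ is an integer, so $d\geq5$ is odd and $q\ge2$ is even. By (\ref{bessel}), for $\xi>0$,
\[
\kappa_{L-2}(\xi)=e^{-\xi}R(1/\xi),\qquad \xi\kappa_{L-1}(\xi)=e^{-\xi}\tilde R(1/\xi),
\]
where $R$ and $\tilde R$ are polynomials of degrees $q-1$ and $q$. Their lowest terms are $2^{L-2}x^{L-1}$ and $2^{L-1}x^{L-1}$. By (\ref{rules}), the function $Y(\xi)=e^{-\xi}R(1/\xi)$ satisfies $Y'=-\frac12e^{-\xi}\tilde R(1/\xi)$ and $Y''+qY'/\xi=Y$. A second solution is $Y(-\xi)$, and the Wronskian of the two is proportional to $\xi^{-q}$. The lowest terms fix the constant:
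\[
R(x)\tilde R(-x)+\tilde R(x)R(-x)=2\gamma x^q,\qquad\gamma=\frac{(-4)^{L-1}}{2}=v_{L-2}\frac{q!}{(L-1)!}.
\]
Consequently the following are polynomials, and they define rational numbers $a_{rs}$ and $b_{rs}$:
\begin{align}
\sum_{r,s=1}^qa_{rs}x^ry^s&=\frac{xy}{x+y}\left[R(x)\tilde R(y)+\tilde R(x)R(y)-\gamma(x^q+y^q)\right],\label{ars}\\
\sum_{r,s=1}^qb_{rs}x^ry^s&=\frac{xy}{y-x}\left[\tilde R(x)R(y)-R(x)\tilde R(y)\right].
\end{align}
For $\xi,\eta>0$ the kernel (\ref{K}) becomes
\begin{equation}\label{Ksplit}
K(\xi,\eta)=e^{-\xi-\eta}\left[\gamma\,\frac{\xi^{-q}+\eta^{-q}}{\xi+\eta}+\sum_{r,s}\frac{a_{rs}}{\xi^r\eta^s}\right],\qquad K(\xi,-\eta)=e^{-\xi-\eta}\sum_{r,s}\frac{b_{rs}}{\xi^r\eta^s},
\end{equation}
and $K(-\xi,-\eta)=K(\xi,\eta)$ gives the other two quadrants.

\paragraph{Three massive lines.}
Take $(m_1,m_2,m_3)=(M_1,M_2,-M_3)$ with $M_1,M_2>0$ and $M_3=M_1+M_2$. Put $z_1=e^{-M_1-i\mu_1}$, $z_2=e^{-M_2-i\mu_2}$ and $z_3=z_1z_2$, so that $M_a=-\ln|z_a|$. In the sum (\ref{SK}) for the pair $(a,b)$, the monomials in (\ref{Ksplit}) and the terms with $kl=0$ give
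\begin{align}
\Pi(z_a,z_b)={}&2\,{\rm Re}\sum_{r,s=1}^qM_a^{q-r}M_b^{q-s}\,\Li_r(z_a)\big[a_{rs}\Li_s(z_b)+b_{rs}\Li_s(\bz_b)\big]\nonumber\\
&+v_{L-2}\left[\frac{M_b^q}{M_a}\Lambda_{L-1}(z_a)+\frac{M_a^q}{M_b}\Lambda_{L-1}(z_b)-v_{L-1}M_a^qM_b^q\right].\label{Pi}
\end{align}
The remaining terms of the three pairs add up to $2\gamma\,{\rm Re}\,\mathcal{T}$, with
\[
\mathcal{T}=\sum_{a<b}\sgn(m_am_b)\sum_{k,l\ge1}z_a^kz_b^l\,\frac{(M_b/k)^q+(M_a/l)^q}{kM_a+lM_b}.
\]
The mass-dependent denominators cancel between different pairs. For $k>l\ge1$ the monomial $z_1^kz_2^l$ receives contributions from the pairs $(1,2)$ and $(1,3)$, and its coefficient is
\[
\frac{(M_2/k)^q-\big(M_3/(k-l)\big)^q}{kM_1+lM_2}=-\sum_{\substack{r+s=q+1\\ r,s\ge1}}\frac{M_2^{r-1}M_3^{s-1}}{k^r(k-l)^s},
\]
because $\frac{M_3}{k-l}-\frac{M_2}{k}=\frac{kM_1+lM_2}{k(k-l)}$. The case $k<l$ is symmetric. For $k=l$ only the pair $(1,2)$ contributes. In terms of the double polylogarithms $\Li_{r,s}(x,y)=\sum_{k>j\ge1}x^ky^j/(k^rj^s)$ we find
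\begin{align}
S&=\frac1q\big[\Pi(z_1,z_3)+\Pi(z_2,z_3)-\Pi(z_1,z_2)-2\gamma\,{\rm Re}\,\mathcal{T}\big],\label{twovar}\\
\mathcal{T}&=\frac{M_1^q+M_2^q}{M_3}\Li_{q+1}(z_3)-\!\!\sum_{\substack{r+s=q+1\\ r,s\ge1}}\!\!M_3^{s-1}\left[M_2^{r-1}\Li_{r,s}(z_3,z_2^{-1})+M_1^{r-1}\Li_{r,s}(z_3,z_1^{-1})\right].\nonumber
\end{align}
The inverse masses are spurious. The coefficient of $\Lambda_{L-1}(z_1)$ is proportional to $(M_3^q-M_2^q)/M_1$, which is a polynomial, and similarly for $z_2$. The factor $1/M_3$ multiplies $v_{L-2}\Lambda_{L-1}(z_3)-2\gamma\,{\rm Re}\,\Li_{q+1}(z_3)$, in which every surviving term contains $M_3$ by (\ref{bessel}). So $S$ is a polynomial in logarithms and in holomorphic and antiholomorphic multiple polylogarithms. It has rational coefficients and uniform weight $2q=2d-6$.

It remains to show that (\ref{twovar}) has no monodromy on the space $z_1,z_2,z_1z_2\notin\{0,1,\infty\}$. I do this by writing $S$ as an integral over a cylinder. Solve the constraints on masses and chemical potentials by
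\[
m_1+i\mu_1=u_2-u_3\quad\text{and cyclic},\qquad u_a=t_a+i\theta_a\in\mathbb{C}/2\pi i\mathbb{Z}.
\]
In (\ref{J}) make the star-triangle substitution $\alpha_1=\rho_2\rho_3/\rho$ and cyclic, where $\rho=\rho_1+\rho_2+\rho_3$. Then
\[
U=\frac{\rho_1\rho_2\rho_3}{\rho},\quad d^3\alpha=\frac{\rho_1\rho_2\rho_3}{\rho^3}\,d^3\rho,\quad\frac BU=\sum_a\frac{N_a^2}{\rho_a},\quad e^{-A}=\sqrt{\frac\rho\pi}\int_{\mathbb R} dt\,e^{-\sum_a\rho_a(t-t_a)^2},
\]
and hence
\begin{equation}\label{star}
J(n)=\frac{2}{(4\pi)^{3/2}}\int dt\int d^3\rho\;\rho^{L-2}\prod_a\rho_a^{\frac12-L}e^{-\rho_a(t-t_a)^2-N_a^2/4\rho_a}.
\end{equation}
For odd $d\ge5$ the factor $\rho^{L-2}$ is a polynomial. Expanding it gives
\begin{equation}\label{Jconv}
J(n)=\sum_{\nu_1+\nu_2+\nu_3=L-2}c_\nu\int dt\prod_a\lambda_{\ell_a}(N_a,t-t_a),\qquad c_\nu=\frac{2(L-2)!}{\nu_1!\nu_2!\nu_3!},
\end{equation}
with $\ell_a=L-2-\nu_a\ge0$.

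If all $N_a\neq0$, every integral here converges absolutely. Suppose exactly one vanishes, say $N_3$. After integrating over $t,\rho_1,\rho_2$ we are left with $\rho_3^{1/2-L}$ times a function that is smooth at $\rho_3=0$ and holomorphic in $L$. The exponent is a half-integer at integer $L$, so the continuation in $L$ is the Hadamard finite part of the $\rho_3$ integral. In each term of the expansion this amounts to subtracting from $e^{-\rho_3(t-t_3)^2}$ its Taylor polynomial of degree $\ell_3$ in $\rho_3$. The integrals over $\rho_3$ and $t$ then converge absolutely, and the first produces $\lambda_{\ell_3}(0,t-t_3)$. Thus (\ref{Jconv}) holds for all $n\ne0$.

With $u=t+i\theta$, define
\begin{equation}\label{C}
C=\sum_\nu c_\nu\int_{\mathbb R} dt\int_0^{2\pi}\frac{d\theta}{2\pi}\left[\prod_a\Lambda_{\ell_a}(e^{u_a-u})-\sgn(t)\prod_av_{\ell_a}(t-t_a)^{2\ell_a+1}\right].
\end{equation}
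The integrand has at most logarithmic singularities and decays exponentially as $t\to\pm\infty$. Since $n\cdot\mu=-\sum_aN_a\theta_a$, equation (\ref{Jconv}) says that $C$ and $S$ have the same nonzero Fourier modes. In the region $M_1,M_2>0$ the ordering of the $t_a$ is fixed, and both zero modes are polynomials in the $t_a$. So $S-C$ is a polynomial in the $t_a$ there.

Let $\Delta$ be the flat Laplacian on the cylinder. We have $\Lambda_0=\ln|z|-\ln|1-z|^2$, so $\Delta\Lambda_0=-4\pi\delta$. By (\ref{rules}), $\Delta\Lambda_\ell=-4\ell\Lambda_{\ell-1}$ for $\ell\ge1$. Therefore $\Delta_{u_a}^{L-1}$ turns the $a$-th factor in (\ref{C}) into a derivative of a delta function. It also annihilates the subtraction, whose degree in $t_a$ is at most $2L-3$. Hence $\sum_a\Delta_{u_a}^{L-1}C$ is a sum of derivatives of products $\Lambda_{\ell_b}(e^{u_b-u_a})\Lambda_{\ell_c}(e^{u_c-u_a})$, and these are real-analytic when the $u_a$ are distinct.

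The operator $\sum_a\Delta_{u_a}^{L-1}$ is elliptic with constant coefficients. A solution of such an equation is real-analytic wherever the source is \cite{Hormander}. Setting $u_3=0$, we conclude that $C$ is a globally defined real-analytic function on $z_1,z_2,z_1z_2\notin\{0,1,\infty\}$. On an open set it agrees with (\ref{twovar}) up to a polynomial in $\ln|z_1|$ and $\ln|z_2|$. This proves that \emph{the threshold sunset (\ref{twovar}) is a single-valued multiple polylogarithm in every odd $d\ge5$.}

\paragraph{Gauge theories.}
Inserting (\ref{Ksplit}) in (\ref{Sz}), and using $v_{L-2}\Lambda_{L-1}(1)=2\gamma\zeta(q+1)$, gives for $0<|z|<1$
\begin{equation}\label{onevar}
S(z)=2\gamma\zeta(q+1)\,m^{q-1}+\frac1q\left[\Pi(z,z)+4\gamma\,m^{q-1}\,{\rm Re}\,\Li_{1,q}(z,1)\right],\qquad m=-\ln|z| .
\end{equation}
There is no monodromy around $z=0$. Continue (\ref{onevar}) around $z=1$, starting from a point of the interval $(0,1)$. The right-hand sides of (\ref{pde}) are single-valued, so the change in $S$ solves the homogeneous equations. It thus equals $c\,m^{d-4}$ for a constant $c$, and the reversed loop gives $-c\,m^{d-4}$. Complex conjugation of $z$ exchanges the two loops and leaves both (\ref{onevar}) and $m$ invariant. Hence $c=0$, and $S(z)$ is single-valued.

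To identify it, recall the harmonic polylogarithms $H_w$, labelled by words in $\{0,1\}$. They satisfy $\partial_zH_{wa}=H_w/(z-a)$, with $H_{0^n}=\ln^nz/n!$ and all others vanishing at $z=0$. In particular $\Li_r=-H_{10^{r-1}}$ and $\Li_{1,q}(z,1)=H_{10^{q-1}1}$. I use Brown's theorem in the following form \cite{Brown,Schnetz}. The products $H_{w'}(z)H_{w''}(\bz)$ are linearly independent. Their single-valued linear combinations have a basis $P_w$, where $P_w-H_w(z)$ contains only terms with nonempty $w''$.

A single-valued combination is therefore recovered by discarding all terms with nonempty $w''$ and replacing $H_w$ by $P_w$. This operation respects products. Applied to (\ref{onevar}) it gives the main formula,
\begin{equation}\label{main}
\boxed{\begin{aligned}
S(z)={}&(-4)^{L-1}m^{d-4}\left[\frac{P_{10^{d-4}1}}{d-3}+\zeta(d-2)\right]+\frac{1}{d-3}\sum_{r,s=1}^{d-3}a_{rs}\,m^{2d-6-r-s}P_{10^{r-1}}P_{10^{s-1}}\\
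&+\frac{v_{L-2}}{d-3}\,m^{d-4}\left[2\Lambda_{L-1}-v_{L-1}m^{d-2}\right],
\end{aligned}}
\end{equation}
with $m=-P_0/2$ and $a_{rs}$ given by (\ref{ars}). Together with (\ref{W}), (\ref{Oav}) and (\ref{Qav}), it shows that \emph{in every odd $d\ge5$ the order $g^2$ terms of $\cW$, $\langle\cO\rangle$ and $\langle\cQ\rangle$ are single-valued polylogarithms of uniform weights $2d-4$, $2d-6$ and $2d-5$.}

The function $P_{10^{d-4}1}$ cannot be eliminated in favour of free-field functions. Since $d-4$ is odd, the word $10^{d-4}1$ has coefficient $2$ in the Lie polynomial $[e_1,{\rm ad}_{e_0}^{d-4}e_1]$. Lie polynomials are orthogonal to all proper shuffle products, and the shuffle algebra is a polynomial ring \cite{Reutenauer}. So this word can be taken as a free generator, along with the words $0$ and $10^{r-1}$ that generate the ladder functions. It follows that $\cW$ and $\langle\cO\rangle$, unlike $\langle\cQ\rangle$, are not polynomials in $m$, $\Lambda_\ell(z)$ and $Q_\ell(z)$.

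As an example take $d=5$. Then $R=x$ and $\tilde R=2x^2+2x$, so $a_{22}=a_{21}=a_{12}=2$ and $a_{11}=0$. Also $v_0=-1$, $v_1=\frac23$ and $\Lambda_1=P_{010}+\frac23m^3$. The Bloch--Wigner function $D(z)$ enters through $P_{10}+mP_1=-2iD$ and $Q_1=4iD$. For scalar QED$_5$ we obtain
\begin{align}
S(z)&=-4D(z)^2-m^2P_1^2-m\left[P_{010}+2P_{101}+4\zeta(3)\right]-\frac{m^4}{3},\label{five}\\
16\pi^2\langle\cQ\rangle&=Q_2-4i\hat g^2D(z)\left[12\zeta(3)+\Lambda_1+2m^2\Lambda_0\right].
\end{align}
For $\mu\ne0$ the sunset should be analytic in $m^2$, so the bracket in (\ref{five}) should vanish on $|z|=1$. As $z\to1$ this is confirmed by $P_{010}(1)=-P_{101}(1)=4\zeta(3)$. For any odd $d\ge5$, the second equation in (\ref{pde}) at $m=0$ gives $S=Q_{L-1}^2/[2(d-3)(d-4)]$. Thus the massless sunset factorizes and vanishes at $\mu=0$, as expected from \cite{DNS,OSV}.

\section{The sunset away from threshold and in three dimensions}

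Restore $\beta$ and keep the masses fixed. The polylogarithms above are power series in the fugacities whose coefficients are polynomials in the $\ln|z_a|$. Each of their Fourier coefficients therefore has a low-temperature expansion
\begin{equation}\label{type}
\sum_{\mathcal E}p_{\mathcal E}(\beta)\,e^{-\beta\mathcal E},
\end{equation}
where $\mathcal E$ runs over a discrete set and each $p_{\mathcal E}$ is a Laurent polynomial. I take (\ref{type}) as the minimal requirement for a polylogarithmic answer. For odd $d\ge3$ and positive masses it fails in every case not covered by (\ref{twovar}).

Let $M_1$ be the smallest of three arbitrary positive masses, and put $M_0=M_2+M_3$. The coefficient with windings $(1,0,0)$ is proportional to $G_{M_1}*(G_{M_2}G_{M_3})$ at distance $\beta$. The two-particle spectral representation reads
\[
G_{M_2}G_{M_3}=c_d\int_{M_0}^\infty dM\,\frac{\mathcal{K}(M)^{L-1}}{M^{q}}\,G_M,\qquad\mathcal{K}(M)=(M^2-M_0^2)\big(M^2-(M_2-M_3)^2\big),
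\]
with $c_d>0$. Using $G_{M_1}*G_M=(G_{M_1}-G_M)/(M^2-M_1^2)$ and continuing in $d$, the coefficient becomes
\begin{equation}\label{disp}
b\,G_{M_1}(\beta)-c_d\int_{M_0}^\infty dM\,\varrho(M)\,G_M(\beta),\qquad\varrho(M)=\frac{\mathcal{K}(M)^{L-1}}{M^q(M^2-M_1^2)}.
\end{equation}
The constant $b$ is the on-shell one-loop self-energy, which is finite for odd $d$.

By (\ref{bessel}), $G_M(\beta)=\beta^{2-d}e^{-\beta M}\sum_{k=0}^{L-1}\vartheta_k(\beta M)^k$ with $\vartheta_k>0$. The first term of (\ref{disp}) is thus of the form (\ref{type}). In the second, remove the powers $\beta^k$ by partial integration. The boundary terms are again of the form (\ref{type}), and what remains is proportional to
\[
\beta^{2-d}\int_{M_0}^\infty dM\,\tilde\varrho(M)\,e^{-\beta M}\sim\beta^{2-d}e^{-\beta M_0}\sum_{j\ge0}\frac{\tilde\varrho^{(j)}(M_0)}{\beta^{j+1}},\qquad\tilde\varrho=\sum_{k=0}^{L-1}\vartheta_k\,\partial_M^k(M^k\varrho).
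\]
Asymptotic expansions are unique, so (\ref{type}) requires this series to terminate. The rational function $\tilde\varrho$ must then be a polynomial.

If $\varrho$ has a pole at $M=M_1$, then $\tilde\varrho$ has a pole of order $L$ there. For $d=3$ the numerator of $\varrho$ is $1$ and the pole is always present. For $d\ge5$ it is absent only if $\mathcal{K}(M_1)=0$, which means $M_1=|M_2-M_3|$. Combined with (\ref{twovar}), this shows that \emph{for odd $d\ge3$ and positive masses, the thermal sunset is a single-valued polylogarithm if and only if $d\ge5$ and one mass is the sum of the other two.}

\section{Outlook}

In the free theory the dimension sets the weight of the polylogarithm. The first interacting order raises its depth as well, and the square of a ladder function appears in (\ref{KZ}) as the source of the new function. Everything here is restricted to two loops. I have no argument that three-loop graphs stay in the same class, and I have not treated the corrections to higher-spin one-point functions.

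The integral (\ref{C}) expresses the two-loop free energy through free energies of lower-dimensional Gaussian theories. It is a cylinder analogue of the two-loop modular graph functions of string theory \cite{DGV}, and it resembles Goncharov's Hodge correlators \cite{Goncharov}. This suggests looking for elliptic polylogarithms on $T^2\times\mathbb{R}^{d-2}$. It would also be interesting to know whether (\ref{main}) is the value of a conformal four-point graph, as its one-loop counterparts are.

\end{document}
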